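\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Sz}{\mathbf{S}_0}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sl}{\mathscr{S}_{\mathrm{line}}}
\newcommand{\Spt}{\mathscr{S}_{\mathrm{pts}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\csubset}{\subset\!\subset}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{\textbf{A short proof of compactness for Landau-de Gennes\\ minimizers with line defects}}
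\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider uniformly bounded minimizers of the Landau-de Gennes energy in dimension three, whose energy grows at most logarithmically as the elastic constant vanishes. Canevari proved that a subsequence converges to a locally minimizing harmonic map outside a closed rectifiable set of finite length. We give a short proof of this theorem. The main observation is that, where the energy is a small multiple of the logarithm, most spheres miss the defect core altogether. On such a sphere the minimizer is oriented by a smooth vector field, and one explicit competitor gives both the local energy bound and the strong convergence. The proof needs no vortex lower bounds, no grids or Luckhaus-type lemmas, and no density criterion for rectifiability.
\end{abstract}

\section{Introduction}

\subsection{Defects in nematic liquid crystals}

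In a nematic liquid crystal, elongated molecules share a local direction of alignment but have no positional order. The alignment may break down at points and along curves. Models based on unit vector fields capture the point defects: in dimension three, minimizers of the Dirichlet energy have isolated singularities~\cite{SU} (see~\cite{HKL} for the Oseen-Frank energy). They miss the line defects, around which the direction of alignment makes half a turn. The Landau-de Gennes theory replaces the vector with a matrix, which does not distinguish $\n$ from~$-\n$ and may leave the set of ordered states inside the core of a defect. Both kinds of defects then appear as singularities in the limit of small elastic constant.

\subsection{The functional and its asymptotic analysis}

Let $\Sz$ be the Euclidean space of real, symmetric, traceless $3\times3$ matrices, with $X\cdot Y:=\tr(XY)$. For $\Omega\subseteq\R^3$ and $Q\colon\Omega\to\Sz$, set
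\begin{equation}\label{energy}\tag{LG$_\eps$}
 E_\eps(Q,\Omega):=\int_\Omega e_\eps(Q),\qquad
 e_\eps(Q):=\frac12|\nabla Q|^2+\frac1{\eps^2}f(Q),
\end{equation}
where
\[
 f(X):=k-\frac a2\tr X^2-\frac b3\tr X^3+\frac c4\left(\tr X^2\right)^2 .
\]
Here $a,b,c>0$, and $k$ is such that $\min f=0$. The zero set of $f$ is (see~\cite{MZ})
\[
 \NN=\psi(\Sph),\qquad \psi(\n):=s_*\Big(\n\otimes\n-\frac13\Id\Big),\qquad
 s_*:=\frac{b+\sqrt{b^2+24ac}}{4c}.
\]
The map $\psi\colon\Sph\to\NN$ is a smooth double covering, and it multiplies lengths by~$\sqrt2s_*$. For $0<\eps<1$, let $Q_\eps$ minimize~\eqref{energy} among the maps of $H^1(\Omega,\Sz)$ with a prescribed trace, which may depend on~$\eps$.

When the energy stays bounded as $\eps\to0$, minimizers converge to a harmonic map with point singularities only. This is due to Majumdar and Zarnescu~\cite{MZ}; see~\cite{CLR,CL} for extensions. Line defects cost an energy of order~$|\log\eps|$. For the complex Ginzburg-Landau functional, that regime was analysed by Lin and Rivi\`ere~\cite{LR} and by Bethuel, Brezis and Orlandi~\cite{BBO}. For~\eqref{energy} it was analysed by Canevari~\cite{Can}. His results were extended to sextic potentials by Wang and Zhang~\cite{WZ}, and to general vacuum manifolds with finite fundamental group by Canevari, Fu and Wang~\cite{CFW1,CFW2}.

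\subsection{Main results}

Our purpose is to give a simpler proof of the main theorem of~\cite{Can}.

\begin{theor}[Canevari]\label{th:main}
Let $\Omega\subseteq\R^3$ be a bounded Lipschitz domain. Suppose that, for some $M>0$ and all $0<\eps<1$,
\begin{equation}\label{H}\tag{H}
 E_\eps(Q_\eps,\Omega)\le M(|\log\eps|+1),\qquad \|Q_\eps\|_{L^\infty(\Omega)}\le M .
\end{equation}
Then one can find a sequence $\eps_n\searrow0$, a closed set $\Sl\subseteq\overline\Omega$ and a map $Q_0\in H^1_{\mathrm{loc}}(\Omega\setminus\Sl,\NN)$ with these properties.
\begin{enumerate}[label=(\roman*)]
\item The set $\Sl\cap\Omega$ is countably $\HH^1$-rectifiable and has finite $\HH^1$-measure.
\item The maps $Q_{\eps_n}$ converge to $Q_0$ strongly in $H^1_{\mathrm{loc}}(\Omega\setminus\Sl,\Sz)$.
\item If $B\csubset\Omega\setminus\Sl$ is a ball and $P\in H^1(B,\NN)$ equals $Q_0$ on $\partial B$, then $\int_B|\nabla Q_0|^2\le\int_B|\nabla P|^2$.
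\item For some set $\Spt$, locally finite in $\Omega\setminus\Sl$, the map $Q_0$ is smooth in $\Omega\setminus(\Sl\cup\Spt)$ and $Q_{\eps_n}\to Q_0$ locally uniformly there.
\end{enumerate}
\end{theor}

As in~\cite{Can}, the set $\Sl$ is the support of the limit of the normalized energy densities, and the heart of the matter is a concentration property. We prove this property together with a bound on the size of the defect core. Fix a small $\delta>0$, depending only on $f$ (see Lemma~\ref{lem:f}). We define the \emph{core} of $Q_\eps$ and its normalized volume by
\begin{equation}\label{core}
 Z_\eps:=\{x\in\Omega\colon\dist(Q_\eps(x),\NN)>\delta\},\qquad
 \nu_\eps(A):=\eps^{-2}|Z_\eps\cap A| .
\end{equation}
The normalization makes $\nu_\eps$ scale like a length.

\begin{prop}\label{prop:conc}
There are $\eta,C>0$, depending only on $a,b,c,M$, such that the following holds. Suppose that $|Q_\eps|\le M$, $B_{3r}(x_0)\subseteq\Omega$, $\eps\le10^{-3}r$ and
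\[
 E_\eps(Q_\eps,B_{3r}(x_0))\le\eta\, r\log\frac r\eps .
\]
Then
\[
 E_\eps(Q_\eps,B_{r/2}(x_0))\le Cr\qquad\text{and}\qquad
 \nu_\eps(B_r(x_0))\le C\,\frac{E_\eps(Q_\eps,B_{3r}(x_0))}{\log(r/\eps)} .
\]
\end{prop}

The first conclusion is the clearing-out property of~\cite{Can}. There, one takes a sphere of small logarithmic energy, which may cross the core many times, and replaces $Q_\eps$ on it with an $\NN$-valued map. This requires a fine grid, uniform convergence on its edges, a lower bound of Jerrard-Sandier type~\cite{Jer,San} for $Q$-tensors to exclude vortices in the cells, and an extension cell by cell in the manner of Luckhaus~\cite{Luc}. Strong convergence then requires a second interpolation lemma. The proofs in~\cite{WZ,CFW1,CFW2} also rest on constructions of Luckhaus type.

We show instead that there are many spheres on which $Q_\eps$ is already uniformly close to~$\NN$, so that nothing has to be repaired. Take $r=1$. The argument has three steps.
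\begin{enumerate}
\item By the monotonicity formula, each point is the centre of a ball of radius $t>2\sqrt\eps$ in which $\nu_\eps$ is much smaller than~$t$. Most spheres in this ball avoid the core. A comparison argument then bounds the scaled energy at scale~$\sqrt\eps$ by a constant.
\item The logarithmic length of the range of scales between $\eps$ and $\sqrt\eps$ is still of order~$|\log\eps|$. We use the monotonicity formula again in this range, now with a \emph{bounded} energy, and gain a factor $|\log\eps|^{-1}$. By a covering argument, $\nu_\eps(B_1)\le C\eta$.
\item Hence most spheres of radius comparable to $1$ avoid the core, and the comparison argument of the first step applies at scale~$1$.
\end{enumerate}
Away from $\Sl$, the second conclusion of Proposition~\ref{prop:conc} gives $\nu_\eps\to0$, and so the same competitor also proves (ii) and~(iii). For (i), we deduce rectifiability from connectedness, in place of the theorem of Moore and Preiss~\cite{Moo,Pre} used in~\cite{Can}.

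\subsection{Concluding remarks}

Several ingredients come from earlier work. The overall plan, and the idea of orienting the map on a sphere to obtain a differential inequality for the energy, are Canevari's~\cite{Can}. The projection of Lemma~\ref{lem:proj} is due to Hardt, Kinderlehrer and Lin~\cite{HKL,HL}. Selecting a good scale from the monotonicity formula is standard in Ginzburg-Landau theory~\cite{LR,BBO}. The covering argument of the second step is modelled on the potential estimates of~\cite{BBO,BOS}, which Fu, Wang and Wang~\cite{FWW} adapted to~\eqref{energy}. In those papers the potential estimate is a consequence of clearing-out. What appears to be new here is the reversal of this order, made possible by the first step. Lemma~\ref{lem:reg} is the classical argument of Schoen~\cite{Sch} and Chen and Struwe~\cite{CS}, used in this setting in~\cite{MZ,CLR}. Bethuel~\cite{Bet} derived rectifiability from connectedness for planar Allen-Cahn systems.

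Our proof of Proposition~\ref{prop:conc} uses the Euler-Lagrange system, whereas the one in~\cite{Can} is purely variational and therefore better suited to anisotropic energies. The further results of~\cite{Can}, such as the value of the energy density along $\Sl$, are not considered here.

Apart from textbook facts and the description of $\NN$ above, we use two classical theorems without proof.
\begin{enumerate}[label=(\Alph*)]
\item (Schoen and Uhlenbeck~\cite[Theorem~II]{SU}.) Let $B\subseteq\R^3$ be a ball and $\NN$ a compact smooth submanifold of a Euclidean space. A map that minimizes the Dirichlet energy in $H^1(B,\NN)$ for its own trace is smooth outside a set that is locally finite in~$B$.
\item (See~\cite[Theorem~4.4]{AO}.) A non-empty compact connected set of finite $\HH^1$-measure is the image of a Lipschitz map defined on~$[0,1]$.
\end{enumerate}

Section~\ref{sect:prelim} collects elementary properties of $f$, of minimizers and of their cores. Section~\ref{sect:ext} constructs the competitor. Proposition~\ref{prop:conc} and Theorem~\ref{th:main} are proved in Section~\ref{sect:compact}.

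\numberwithin{equation}{section}
\numberwithin{theor}{section}

\section{Preliminary results}\label{sect:prelim}

We write $B_r:=B_r(0)$ and $d(X):=\dist(X,\NN)$. Increasing $M$ if necessary, we assume that $|X|\le M$ whenever $d(X)\le1$. The letter $C$ denotes positive constants that depend only on $a,b,c,M$.

\subsection{Properties of $f$}

\begin{lemma}\label{lem:f}
There is $0<\delta\le1/2$ such that the nearest-point projection $\varrho$ onto $\NN$ is smooth in a neighbourhood of $\{d\le2\delta\}$ and, for all $X,Y\in\Sz$ with $|X|\le M$,
\begin{gather}
 C^{-1}d(X)^2\le f(X)\le Cd(X)^2, \label{F1}\\
 |\D f(X)|\ge C^{-1}d(X)\quad\text{if } d(X)\le\delta, \label{F2}\\
 \D^2f(X)[Y,Y]\ge-Cd(X)|Y|^2 . \label{F3}
\end{gather}
\end{lemma}

\begin{proof}
On $\NN$ we have $f=0$, $\D f=0$ and $\D^2f\ge0$. This gives \eqref{F3} and the upper bound in~\eqref{F1}. A normal vector to $\NN$ at $X=\psi(\n)$ has the form $Y=\alpha X/|X|+Y'$, with $Y'\in\Sz$ and $Y'\n=0$. Using $2cs_*^2=bs_*+3a$, we compute
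\begin{align*}
 \D^2f(X)[Y,Y]&=(c|X|^2-a)|Y|^2-2b\tr(XY^2)+2c(X\cdot Y)^2\\
 &=\Big(2a+\frac{bs_*}3\Big)\alpha^2+bs_*|Y'|^2 .
\end{align*}
So $\D^2f$ is uniformly positive in the normal directions. A Taylor expansion at $\varrho(X)$ gives \eqref{F2} and the lower bound in \eqref{F1} for $d(X)\le\delta$, if $\delta$ is small. For $d(X)\ge\delta$, the lower bound follows by compactness.
\end{proof}

\subsection{Properties of minimizers}

From here to the end of Section~\ref{subsect:conc}, we fix $\eps>0$ and a map $Q\in H^1(\Omega,\Sz)$ with $|Q|\le M$ that minimizes $E_\eps$, for its own trace, in every ball $B\csubset\Omega$. We write $e:=e_\eps(Q)$, we let $Z$ and $\nu$ be as in~\eqref{core}, and we set
\[
 E(A):=\int_Ae,\qquad E(\partial B_r(x)):=\int_{\partial B_r(x)}e\dd\HH^2,\qquad
 \theta(x,r):=\frac{E(B_r(x))}r .
\]
The rescaled map $Q(x+r\,\cdot)$ is a minimizer of the same kind, with parameter~$\eps/r$. Both $E$ and $\nu$ are divided by $r$ under this rescaling.

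The map $Q$ solves $\Delta Q=\eps^{-2}\D f(Q)$, where $\D f$ is the gradient of $f$ in~$\Sz$. Since $Q$ is bounded, it is smooth in $\Omega$, and the interior gradient estimate for the Poisson equation gives
\begin{equation}\label{grad}
 |\nabla Q(x)|\le C\eps^{-1}\qquad\text{if } B_\eps(x)\subseteq\Omega .
\end{equation}
By the equation, the tensor $T_{ij}:=e\,\delta_{ij}-\partial_iQ\cdot\partial_jQ$ is divergence-free. It satisfies
\begin{equation}\label{stress}
 |T|\le Ce,\qquad \tr T=e+2\eps^{-2}f(Q).
\end{equation}
Applying the divergence theorem to $y\mapsto T(y)(y-x)$ in $B_r(x)\csubset\Omega$, we find
\[
 E(B_r(x))+\frac2{\eps^2}\int_{B_r(x)}f(Q)\le rE(\partial B_r(x)).
\]
As $f(Q)\ge C^{-1}$ on $Z$, this yields the monotonicity formula in the form
\begin{equation}\label{mono}
 \partial_r\theta(x,r)\ge\frac{\nu(B_r(x))}{Cr^2}\ge0 .
\end{equation}

\begin{lemma}\label{lem:reg}
There is $\eta_0>0$, depending only on $a,b,c,M$, such that if $B_{2r}(x)\csubset\Omega$ and $\theta(x,2r)\le\eta_0$, then $e\le Cr^{-2}$ in $B_{r/2}(x)$.
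\end{lemma}

\begin{proof}
The equation and~\eqref{F3} give
\begin{align*}
 \Delta e&=|\nabla^2Q|^2+\frac2{\eps^2}\sum_i\D^2f(Q)[\partial_iQ,\partial_iQ]+\frac{|\D f(Q)|^2}{\eps^4}\\
 &\ge-\frac{Cd(Q)}{\eps^2}\,e+\frac{|\D f(Q)|^2}{\eps^4}.
\end{align*}
Hence $\Delta e\ge-Ce^2$ in $\Omega$. Indeed, outside $Z$ this follows from \eqref{F2} and Young's inequality, while in $Z$ we have $\eps^{-2}\le Ce$.

Let $y_0$ maximize $(r-|y-x|)^2e(y)$ over $\overline B_r(x)$. We may assume that the maximum is positive. Set $e_0:=e(y_0)$ and $\rho:=(r-|y_0-x|)/2$. In $B_\rho(y_0)$ we have $e\le4e_0$, and so $\Delta e\ge-Ce_0^2$. For $0<t\le\rho$, monotonicity gives $\theta(y_0,t)\le\theta(y_0,r)\le2\eta_0$. By the mean value inequality, there is $L=L(a,b,c,M)>0$ such that
\[
 t^2e_0\le\eta_0+L(t^2e_0)^2\qquad\text{for } 0<t\le\rho .
\]
Choose $\eta_0:=1/(8L)$. The inequality would fail if $t^2e_0=1/(2L)$, so $\rho^2e_0<1/(2L)$. For $y\in B_{r/2}(x)$ we conclude that $r^2e(y)/4\le4\rho^2e_0\le2/L$.
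\end{proof}

\subsection{The core}

We call a sphere in $\Omega$ \emph{clean} if $d(Q)\le2\delta$ at all of its points.

\begin{lemma}\label{lem:core}
Let $r\ge\eps$ and $B_{r+2\eps}(x)\subseteq\Omega$.
\begin{enumerate}[label=(\alph*)]
\item If $x\in Z$, then $E(B_r(x))\ge C^{-1}r$.
\item The radii $s\in(\eps,r)$ for which $\partial B_s(x)$ is not clean form a set of measure at most $C\nu(B_r(x))$.
\item For every $0<\rho<r$ there is $t\in(\rho,r)$ such that
\[
 \nu(B_t(x))\le\frac{C\,\theta(x,r)}{\log(r/\rho)}\;t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{grad}, there is $\gamma=\gamma(a,b,c,M)\in(0,1)$ such that $|Q-Q(y)|\le\delta/2$ in $B_{\gamma\eps}(y)$, for every $y\in B_r(x)$.

If $x\in Z$, then $d(Q)\ge\delta/2$ in $B_{\gamma\eps}(x)$. Thus $\theta(x,\gamma\eps)\ge C^{-1}$ by~\eqref{F1}, and (a) follows by monotonicity.

If $s\in(\eps,r)$ and $d(Q(y))>2\delta$ for some $y\in\partial B_s(x)$, then $Z$ contains the cap $\partial B_s(x)\cap B_{\gamma\eps}(y)$, whose area is $\pi\gamma^2\eps^2$. Integrating over such $s$ gives~(b).

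Finally, (c) follows from~\eqref{mono}, which implies
\[
 \int_\rho^r\frac{\nu(B_t(x))}t\,\frac{\mathrm{d}t}t\le C\theta(x,r). \qedhere
\]
\end{proof}

\section{Extension from a clean sphere}\label{sect:ext}

We first recall the projection argument of~\cite{HKL,HL}.

\begin{lemma}\label{lem:proj}
Let $A\subseteq\R^3$ be a bounded Lipschitz domain, and let $\bz\in H^1(A,\R^3)$ satisfy $|\bz|=1$ on~$\partial A$. Then there is $\bw\in H^1(A,\Sph)$ with the same trace as $\bz$ and with $\int_A|\nabla\bw|^2\le C\int_A|\nabla\bz|^2$. The constant is absolute.
\end{lemma}

\begin{proof}
For $p\in B_{1/2}$ and $z\ne p$, let $\Phi_p(z)$ be the point where the half-line from $p$ through $z$ meets~$\Sph$. Then $\Phi_p$ is smooth on $\R^3\setminus\{p\}$, it fixes $\Sph$ pointwise, and $|\D\Phi_p(z)|\le C/|z-p|$. Since $\int_{B_{1/2}}|z-p|^{-2}\dd p\le2\pi$ for every $z$, Fubini's theorem gives $p\in B_{1/2}$ such that $\bz\ne p$ a.e.\ and
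\[
 \int_A\frac{|\nabla\bz|^2}{|\bz-p|^2}\le C\int_A|\nabla\bz|^2 .
\]
Take $\bw:=\Phi_p(\bz)$. To see that $\bw$ is as required, let $\chi$ be a smooth function that vanishes near $0$ and equals $1$ on $[1,\infty)$. For $j\ge2$, the maps $\chi(j|\bz-p|)\Phi_p(\bz)$ belong to $H^1$, have the same trace as $\bz$, and have gradients bounded by $C|\nabla\bz|/|\bz-p|$. They converge to $\bw$ a.e., hence weakly in~$H^1$.
\end{proof}

Suppose now that $B_s\csubset\Omega$ and that $\partial B_s$ is clean. The map $\varrho\circ Q\colon\partial B_s\to\NN$ is smooth and the sphere is simply connected, so $\varrho\circ Q=\psi(\bu)$ for a smooth $\bu\colon\partial B_s\to\Sph$. We set $Y:=Q-\psi(\bu)$, so that $|Y|=d(Q)\le2\delta$. By Lemma~\ref{lem:f}, on $\partial B_s$ we have
\begin{equation}\label{lift}
 Q=\psi(\bu)+Y,\qquad |\nabla_\top\bu|^2+|\nabla_\top Y|^2+\eps^{-2}|Y|^2\le Ce ,
\end{equation}
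where $\nabla_\top$ is the tangential gradient. The next lemma is the only place where we use minimality beyond the Euler-Lagrange system.

\begin{lemma}\label{lem:comp}
Let $\partial B_s$ be clean, with $\bu$ as above. Let $P\in H^1(B_s,\NN)$ have trace $\psi(\bv)$, where $\bv\in H^1(\partial B_s,\Sph)$. Then, for $\eps\le\lambda\le s/2$,
\[
 E(B_s)\le\frac12\int_{B_s}|\nabla P|^2
 +C\lambda\int_{\partial B_s}\left(e+|\nabla_\top\bv|^2\right)
 +\frac C\lambda\int_{\partial B_s}|\bu-\bv|^2 .
\]
\end{lemma}

\begin{proof}
Extend $\bu$, $\bv$ and $Y$ to the shell $A:=B_s\setminus\overline B_{s-\lambda}$ as functions that are constant along rays. Set $\tau(x):=(|x|-s+\lambda)/\lambda$ and $\bz:=\tau\bu+(1-\tau)\bv$, and let $\bw$ be given by Lemma~\ref{lem:proj}. Define
\[
 W:=\psi(\bw)+\tau Y\quad\text{in } A,\qquad
 W(x):=P\Big(\frac{sx}{s-\lambda}\Big)\quad\text{for } x\in B_{s-\lambda}.
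\]
The two traces on $\partial B_{s-\lambda}$ agree, and $W=Q$ on $\partial B_s$. Hence $E(B_s)\le E_\eps(W,B_s)$.

The energy of $W$ in $B_{s-\lambda}$ is at most $\frac12\int_{B_s}|\nabla P|^2$. In $A$ we have $d(W)\le|Y|\le2\delta$, so $f(W)\le C|Y|^2$ by~\eqref{F1}. Since $|\nabla\tau|=\lambda^{-1}\le\eps^{-1}$, we obtain
\begin{align*}
 E_\eps(W,A)&\le C\int_A\left(|\nabla\bw|^2+|\nabla Y|^2+\eps^{-2}|Y|^2\right)\\
 &\le C\int_A\left(|\nabla\bu|^2+|\nabla\bv|^2+\lambda^{-2}|\bu-\bv|^2+|\nabla Y|^2+\eps^{-2}|Y|^2\right).
\end{align*}
We conclude by integrating along rays, using $s-\lambda\ge s/2$ and~\eqref{lift}.
\end{proof}

\section{Compactness of minimizers: Proof of Theorem~\ref{th:main}}\label{sect:compact}

\subsection{Energy concentration: Proof of Proposition~\ref{prop:conc}}\label{subsect:conc}

We first show that a small core forces a bounded energy.

\begin{lemma}\label{lem:bound}
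There are $\eta_1,\Lambda>0$, depending only on $a,b,c,M$, with the following property. If $B_{2r}(x)\subseteq\Omega$, $\theta(x,r)\le r/\eps$ and $\nu(B_r(x))\le\eta_1r$, then $\theta(x,r/2)\le\Lambda$.
\end{lemma}

\begin{proof}
By scaling, we take $x=0$ and $r=1$. Set $h(s):=E(B_s)$, so that $h'(s)=E(\partial B_s)$ and $h\le1/\eps$ on $(0,1]$. Let $G$ be the set of $s\in(1/2,1)$ such that $\partial B_s$ is clean. Lemma~\ref{lem:comp}, with constant $P$ and $\bv$, gives $K=K(a,b,c,M)\ge1$ such that
\[
 h(s)\le K\lambda h'(s)+\frac K\lambda\qquad\text{for } s\in G\text{ and }\eps\le\lambda\le\frac14 .
\]
Suppose that $h(1/2)>8K$. Then $\eps<1/8$, and Lemma~\ref{lem:core}(b) gives $|G|\ge1/4$, provided that $\eta_1$ is small. For $s\in G$, the value $\lambda:=2K/h(s)$ lies in $[\eps,1/4]$, and it yields $h(s)^2\le4K^2h'(s)$. Therefore
\[
 \frac1{h(1/2)}\ge\int_{1/2}^1\frac{h'}{h^2}\ge\frac{|G|}{4K^2}\ge\frac1{16K^2}.
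\]
In either case $h(1/2)\le16K^2$, and we take $\Lambda:=32K^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
By scaling, we take $x_0=0$ and $r=1$. Thus $\eps\le10^{-3}$ and $E(B_3)\le\eta|\log\eps|$, where $\eta\le1$ is to be chosen. The constants $C$ below do not depend on~$\eta$. We shall use that
\[
 \log\frac1{2\sqrt\eps}\ge\log\frac{\sqrt\eps}{5\eps}\ge\frac14|\log\eps|
 \qquad\text{and}\qquad |\log\eps|\le\eps^{-1/2}.
\]

\emph{Step 1: the energy at scale $\sqrt\eps$.} Let $x\in B_1$, so that $\theta(x,1)\le\eta|\log\eps|$. Lemma~\ref{lem:core}(c) gives $t\in(2\sqrt\eps,1)$ with $\nu(B_t(x))\le C\eta t$. Moreover, $\theta(x,t)\le|\log\eps|\le t/\eps$ by monotonicity. If $C\eta\le\eta_1$, Lemma~\ref{lem:bound} gives $\theta(x,t/2)\le\Lambda$. By monotonicity again,
\begin{equation}\label{meso}
 \theta(x,\sqrt\eps)\le\Lambda\qquad\text{for every } x\in B_1 .
\end{equation}

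\emph{Step 2: the size of the core.} Let $x\in Z\cap B_1$. We apply Lemma~\ref{lem:core}(c) between the radii $5\eps$ and $\sqrt\eps$, and call $5t_x$ the radius it provides. Then $\eps<t_x<\sqrt\eps$. By \eqref{meso} and Lemma~\ref{lem:core}(a),
\[
 \nu(B_{5t_x}(x))\le\frac{C\Lambda\,t_x}{|\log\eps|}\le\frac{C}{|\log\eps|}\,E(B_{t_x}(x)).
\]
By Vitali's covering lemma, there is a disjoint subfamily of the balls $B_{t_x}(x)$ whose five-fold enlargements cover $Z\cap B_1$. These balls lie in $B_3$, and $\nu$ is carried by~$Z$. Summing, we obtain
\[
 \nu(B_1)\le\frac{C\,E(B_3)}{|\log\eps|}\le C\eta .
\]
This proves the second conclusion.

\emph{Step 3: the energy at scale $1$.} We have $\theta(0,1)\le|\log\eps|\le1/\eps$ and, if $\eta$ is small enough, $\nu(B_1)\le\eta_1$. Lemma~\ref{lem:bound} gives $\theta(0,1/2)\le\Lambda$, which is the first conclusion.
\end{proof}

\subsection{Convergence to a harmonic map}

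We return to a family of minimizers satisfying~\eqref{H}. Given $\eps_n\searrow0$, we write $Q_n:=Q_{\eps_n}$, $E_n(A):=E_{\eps_n}(Q_n,A)$ and $\nu_n:=\nu_{\eps_n}$.

\begin{prop}\label{prop:conv}
Let $U\subseteq\Omega$ be open. Suppose that
\begin{equation}\label{bounded}
 \sup_nE_n(F)<\infty\quad\text{and}\quad\nu_n(F)\to0\qquad\text{for every compact } F\subseteq U .
\end{equation}
Then a subsequence of $(Q_n)$ converges strongly in $H^1_{\mathrm{loc}}(U,\Sz)$ to a map $Q_0\in H^1_{\mathrm{loc}}(U,\NN)$, which minimizes the Dirichlet energy among $\NN$-valued maps in every ball $B\csubset U$. Outside a set $\Spt$ that is locally finite in $U$, the map $Q_0$ is smooth and the convergence is locally uniform.
\end{prop}

\begin{proof}
Along a subsequence, $Q_n\to Q_0$ weakly in $H^1_{\mathrm{loc}}(U)$ and a.e. Since $f(Q_n)\to0$ in $L^1_{\mathrm{loc}}(U)$, the limit takes its values in~$\NN$. Take a ball compactly contained in $U$, which we may assume to be $B_r$, and let $P\in H^1(B_r,\NN)$ equal $Q_0$ on~$\partial B_r$. We claim that
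\begin{equation}\label{limsup}
 \limsup_{n\to\infty}E_n(B_r)\le\frac12\int_{B_r}|\nabla P|^2 .
\end{equation}

To prove this, we first pass to a subsequence along which the upper limit is a limit; we may then extract further subsequences freely. Choose $R>r$ with $B_R\csubset U$, and extend $P$ by $Q_0$ to~$B_R$. By Lemma~\ref{lem:core}(b) and~\eqref{bounded}, the set of $s\in(r,R)$ for which $\partial B_s$ is not clean for $Q_n$ has measure tending to zero. So, along a subsequence, for a.e.\ $s\in(r,R)$ the sphere $\partial B_s$ is clean for all large~$n$. By Fatou's lemma, $\liminf_nE_n(\partial B_s)<\infty$ for a.e.\ $s\in(r,R)$. We can therefore fix $s\in(r,R)$ and a further subsequence such that $\partial B_s$ is clean for every $Q_n$ and $\sup_nE_n(\partial B_s)<\infty$.

Write $Q_n=\psi(\bu_n)+Y_n$ on $\partial B_s$, as in~\eqref{lift}. Then $Y_n\to0$ in $L^2(\partial B_s)$, and $(\bu_n)$ is bounded in $H^1(\partial B_s)$. After another extraction, $\bu_n\to\bv$ in $L^2(\partial B_s)$ for some $\bv\in H^1(\partial B_s,\Sph)$. By weak continuity of the trace, $\psi(\bv)=Q_0=P$ on~$\partial B_s$. We apply Lemma~\ref{lem:comp} to $Q_n$ with a fixed $\lambda\in(0,s/2)$. Letting first $n\to\infty$ and then $\lambda\to0$, we get
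\[
 \limsup_{n\to\infty}E_n(B_s)\le\frac12\int_{B_s}|\nabla P|^2 .
\]
On the other hand, $\liminf_nE_n(B_s\setminus B_r)\ge\frac12\int_{B_s\setminus B_r}|\nabla P|^2$ by lower semicontinuity, because $P=Q_0$ there. Subtracting gives~\eqref{limsup}.

Lower semicontinuity in $B_r$ and~\eqref{limsup} show that $Q_0$ is minimizing in~$B_r$. The choice $P=Q_0$ shows that
\begin{equation}\label{energyconv}
 E_n(B_r)\to\frac12\int_{B_r}|\nabla Q_0|^2
\end{equation}
and that $\nabla Q_n\to\nabla Q_0$ strongly in $L^2(B_r)$.

By~(A), the singular set $\Spt$ of $Q_0$ is locally finite in~$U$. Let $x\in U\setminus\Spt$. As $Q_0$ is smooth near $x$, there is a ball $B_{2r}(x)\csubset U$ with $\frac12\int_{B_{2r}(x)}|\nabla Q_0|^2<2r\eta_0$. By~\eqref{energyconv}, Lemma~\ref{lem:reg} applies to $Q_n$ in this ball for large~$n$. These maps are then uniformly Lipschitz in $B_{r/2}(x)$, and so they converge to $Q_0$ uniformly there.
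\end{proof}

\subsection{The singular set}

By~\eqref{H}, we can choose $\eps_n\searrow0$ so that
\[
 \mu_n:=\frac{e_{\eps_n}(Q_n)}{|\log\eps_n|}\dd x\rightharpoonup^*\mu_0\qquad\text{in } C(\overline\Omega)',
\]
where $\mu_0(\overline\Omega)\le M$. We set $\Sl:=\supp\mu_0$, a closed subset of~$\overline\Omega$.

Suppose that $\overline B_{3r}(x)\subseteq\Omega$ and $\mu_0(\overline B_{3r}(x))<\eta r$. Since $\limsup_n\mu_n(F)\le\mu_0(F)$ for compact $F$, Proposition~\ref{prop:conc} applies for large $n$ and gives
\begin{equation}\label{local}
 \limsup_{n\to\infty}E_n(B_{r/2}(x))\le Cr,\qquad
 \limsup_{n\to\infty}\nu_n(B_r(x))\le C\mu_0(\overline B_{3r}(x)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}, (ii)--(iv)]
Every $x\in\Omega\setminus\Sl$ is the centre of a ball $\overline B_{3r}(x)\subseteq\Omega$ of zero $\mu_0$-measure. By \eqref{local} and a finite covering, \eqref{bounded} holds in $U:=\Omega\setminus\Sl$. Proposition~\ref{prop:conv} now gives (ii), (iii) and~(iv), along a subsequence.
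\end{proof}

For~(i), we need to know that $\Sl$ has no connected component in the interior of a ball.

\begin{lemma}\label{lem:conn}
If $D\subseteq\Omega$ is a closed ball, then every connected component of $\Sl\cap D$ meets~$\partial D$.
\end{lemma}

\begin{proof}
Suppose that some component misses $\partial D$. In the compact space $\Sl\cap D$, a component is the intersection of the open and closed subsets that contain it. By compactness, one of these subsets, say $F$, misses~$\partial D$. Choose a smooth $\chi\ge0$, compactly supported in the interior of $D$, that equals $1$ near $F$ and vanishes near $(\Sl\cap D)\setminus F$. Then $\supp\nabla\chi$ is disjoint from~$\Sl$.

The tensor $T$ associated with $Q_n$ is divergence-free. Testing this with the vector field $\chi(x)x$ and using~\eqref{stress}, we find
\[
 \int\chi\dd\mu_n\le C\int|x|\,|\nabla\chi|\dd\mu_n\longrightarrow C\int|x|\,|\nabla\chi|\dd\mu_0=0 .
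\]
So $\mu_0$ vanishes near $F$. This is impossible, as $F$ is a non-empty subset of $\supp\mu_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, (i)]
The first inequality in \eqref{local} implies $\mu_0(B_{r/2}(x))=0$, that is, $x\notin\Sl$. Hence
\[
 \mu_0(\overline B_\rho(x))\ge\frac{\eta\rho}3\qquad\text{for } x\in\Sl\cap\Omega\text{ and } 0<\rho<\dist(x,\partial\Omega).
\]
Given $\sigma>0$, Vitali's lemma provides disjoint balls $\overline B_{\rho_i}(x_i)$ of this kind, with $\rho_i<\sigma$, whose five-fold enlargements cover $\Sl\cap\Omega$. The diameters of the enlarged balls add up to $10\sum_i\rho_i\le30M/\eta$. Letting $\sigma\to0$, we get
\[
 \HH^1(\Sl\cap\Omega)\le30M/\eta .
\]

Now let $\overline B_{2r}(x)\subseteq\Omega$. By Lemma~\ref{lem:conn}, a component of $\Sl\cap\overline B_{2r}(x)$ that meets $B_r(x)$ also meets $\partial B_{2r}(x)$, and so its $\HH^1$-measure is at least~$r$. There are therefore finitely many such components, and by~(B) each of them is a Lipschitz curve. Countably many such balls $B_r(x)$ cover~$\Omega$. Thus $\Sl\cap\Omega$ is a countable union of Lipschitz curves, and the proof is complete.
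\end{proof}

\end{document}
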